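# A short proof of the tree-backbone theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araujo, Cezar and Silva proved that the least $q$-backbone chromatic number of a connected graph $G$, over all of its spanning trees, is $\max\{\chi(G),\lceil\chi(G)/2\rceil+q\}$. We give a short, self-contained proof with no case analysis. To grow the tree, we swap colours outside it until the colouring is about to become improper, and then add the offending edge to the tree.

## 1. Introduction

Graphs are finite and simple, and $q$ is a positive integer. Let $H$ be a spanning subgraph of $G$. A *$q$-backbone $k$-colouring* of $(G,H)$ is a proper colouring $c:V(G)\to\{1,\dots,k\}$ such that $|c(x)-c(y)|\ge q$ for every edge $xy$ of $H$. The least $k$ for which one exists is denoted by $BBC_q(G,H)$. Backbone colourings were introduced by Broersma, Fomin, Golovach and Woeginger [3].

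**Theorem 1 (Araujo, Cezar and Silva [1]).** *Let $G$ be a connected graph with at least one edge and with chromatic number $\chi$. Then*
$$\min\{BBC_q(G,T): T\text{ is a spanning tree of }G\}=\max\{\chi,\ \lceil\chi/2\rceil+q\}.$$

The assumption that $G$ has an edge is implicit in [1], since the formula fails for a single vertex.

Together with the Four Colour Theorem, Theorem 1 shows that every connected nonbipartite planar graph has a spanning tree $T$ with $BBC_2(G,T)=4$. This answered a question of Wang, Bu, Montassier and Raspaud [5] and subsumed several partial results, which are listed in [1]. To my knowledge, the Kempe-chain argument of [1] is the only previous proof of Theorem 1.

**What is new.** The contribution of this note is the proof in Section 2. It establishes both bounds, for all $G$ and $q$, and uses no outside result. Section 3 compares it with the earlier proof. Section 4, which is not needed for Theorem 1, gives two by-products: a version for an arbitrary symmetric constraint on the tree edges, and a linear-time construction from an optimal proper colouring.

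## 2. Proof of Theorem 1

Call two colours *far* if they differ by at least $q$. Both sides of the formula exceed $q$, so fix an integer $k>q$ and put
$$P=\{1,\dots,k-q\}\cup\{q+1,\dots,k\}.$$
These are the first $k-q$ and the last $k-q$ of the $k$ colours, so $|P|=\min\{k,\,2(k-q)\}$. Hence
$$|P|\ge\chi\iff k\ge\max\{\chi,\ \lceil\chi/2\rceil+q\}.$$
It therefore suffices to show that $(G,T)$ has a $q$-backbone $k$-colouring for some spanning tree $T$ if and only if $|P|\ge\chi$.

**Only if.** Every vertex lies on an edge of $T$. The smaller colour on that edge is at most $k-q$, and the larger is at least $q+1$. So all the colours used lie in $P$, and $|P|\ge\chi$.

**If.** Every colour in $P$ is far from $1$ or from $k$, and $1,k\in P$ are far from each other. So any two colours of $P$ are joined by a *chain*: a sequence in $P$ whose consecutive terms are far.

Start with any proper colouring $c:V(G)\to P$ and a one-vertex tree $T$. We enlarge $T$ one vertex at a time, keeping $c$ proper and keeping the two colours on each edge of $T$ far.

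While $T$ is not spanning, take an edge $uv$ with $u$ in $T$ and $v$ outside $T$, and a chain $c(v)=a_0,a_1,\dots,a_r=c(u)$. For $i=1,\dots,r$ in turn,

> swap the colours $a_{i-1}$ and $a_i$ on all vertices outside $T$.

Performing all $r$ swaps would give $v$ the colour of $u$. So there is a first swap that would make some edge $xy$ monochromatic. Stop just before it, while $c$ is still proper.

That swap changes nothing in $T$ and permutes the colours outside $T$, so $xy$ has exactly one end in $T$, say $x$. The swap would turn $c(y)$ into $c(x)$, so these are the two colours being swapped, and they are far. Add $y$ and the edge $xy$ to $T$. $\qquad\blacksquare$

**Remark.** The two supplementary statements in [1] follow as well. The "only if" part uses only that the backbone has no isolated vertex, so the lower bound holds for every such backbone. If $G$ is disconnected and has an edge, Theorem 1 holds for forests consisting of one spanning tree per component, because both sides are then maxima over the components that have an edge.

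## 3. Comparison with the earlier proof

The proof in [1] (I refer to the arXiv version) fixes a palette of $\chi$ colours. It takes a colouring that maximizes the largest component of the subgraph of far edges, and then enlarges that component. It needs the following steps.

1. It splits into two cases, according to whether some edge leaving the component admits a colour far from the colours of both its ends.
2. In the first case, it chooses a Kempe chain and shows, by a closest-vertex argument, that the chain avoids the component.
3. In the second case, it first proves inequalities about the palette, separately for $q\ge\lfloor\chi/2\rfloor$ and $q<\lfloor\chi/2\rfloor$.
4. It then chooses a different Kempe chain, in one of two symmetric subcases, and gives a second avoidance argument.
5. It proves the lower bound in a separate lemma, with a further case split on $q$ and $k$.

Steps 1–4 serve to find a recolouring that makes a *chosen* edge far and to prove that this recolouring is safe. Section 2 does not have to find such a recolouring. The edge $uv$ only guarantees that some swap fails, and whichever edge causes the first failure extends the tree. This removes the cases, the Kempe components and both avoidance arguments. The single count $|P|=\min\{k,2(k-q)\}$ replaces the arithmetic in both bounds.

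Several ingredients come from [1]: growing a connected subgraph of far edges by exchanging pairs of colours, the special role of the colours $1$ and $k$, and the observation that the middle colours cannot be used. Exchanging two colours goes back to Kempe.

A related observation is used in work on rainbow paths: a cyclic shift of the colours on a vertex set can be blocked only by an edge with cyclically consecutive colours. See Bendele and Rautenbach [2, proof of Theorem 3], who credit arguments of Akbari, Liaghat and Nikzad and of Bessy and Bousquet.

## 4. Two by-products

### Other constraints on the tree edges

The growth step uses only that "far" is symmetric and that any two colours of $P$ are joined by a chain. It therefore proves the following.

**Theorem 2.** *Let $G$ be a connected graph, and let $F$ be a graph whose vertices are regarded as colours. The following are equivalent.*

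1. *There are a proper colouring $c:V(G)\to V(F)$ and a spanning tree $T$ of $G$ such that $c(x)c(y)\in E(F)$ for every edge $xy$ of $T$.*
2. *Some component of $F$ has at least $\chi(G)$ vertices.*

*Proof.* If (1) holds, then all the colours used lie in one component of $F$, because $T$ is connected. This gives (2). If (2) holds, let $P$ be the vertex set of such a component, let "far" mean "adjacent in $F$", and grow $T$ as in Section 2. $\blacksquare$

For example, the circular backbone chromatic number $CBC_q(G,T)$ is defined like $BBC_q(G,T)$, but with the condition $q\le|c(x)-c(y)|\le k-q$ on the edges of $T$; see [4].

**Corollary 3.** *Let $G$ be connected with at least one edge. The minimum of $CBC_q(G,T)$ over spanning trees $T$ is $2q$ if $G$ is bipartite, and $\max\{\chi(G),2q+1\}$ otherwise.*

*Proof.* Let $F$ join two elements of $\mathbb Z_k$ when their circular distance is at least $q$. For $k<2q$ it has no edges, and for $k=2q$ it is a perfect matching. For $k\ge 2q+1$ it is connected, since $i$ and $i+1$ are both adjacent to $i+q+1$. Apply Theorem 2. $\blacksquare$

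### A linear-time construction

**Proposition 4.** *Given a connected graph $G$ with $m\ge1$ edges and a proper $\chi(G)$-colouring, a tree and a colouring attaining Theorem 1 can be found in $O(m)$ time on a unit-cost RAM.*

*Proof.* Run the procedure of Section 2 with $k=\max\{\chi,\lceil\chi/2\rceil+q\}$, so that $\chi\le|P|\le\chi+1$. Any two classes of an optimal colouring are joined by an edge, so $m\ge\binom{\chi}{2}$. A table indexed by $P\times P$ thus has size $O(m)$.

Regard the given colouring as a map $f:V(G)\to P$. Store $c$ explicitly on $T$. Outside $T$, represent it as $\pi\circ f$, where $\pi$ is a permutation of $P$ stored together with its inverse. A swap then costs $O(1)$.

When a vertex $x$ enters $T$, its colour is final. At that moment, put each edge $xy$ with $y$ outside $T$ on a master list and on a list $L(c(x),f(y))$. Call such an entry *live* while $y$ remains outside $T$. Whenever a list is consulted, first delete entries from its head until the head is live or the list is empty. All insertions and deletions together cost $O(m)$.

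The master list supplies the edge $uv$. Swapping $a$ and $b$ would create a monochromatic edge exactly when $L(a,\pi^{-1}(b))$ or $L(b,\pi^{-1}(a))$ has a live entry, and that entry supplies $xy$. Chains can be routed through $1$ and $k$ with $r\le3$. So each of the at most $m$ growth steps takes $O(1)$ further time. $\blacksquare$
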